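\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Reveal}{\mathsf{Reveal}}
\setlist{itemsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Perfect sampling of subgraphs up to the growth constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanca, Cannon, and Perkins showed that a rooted connected induced subgraph $S$ with weight $\lam^{|S|}$ can be sampled perfectly in constant expected time when $\lam$ is below the critical point of the regular tree of the same maximum degree. We replace this threshold by the critical point of the graph itself, which is optimal for every class of bounded degree graphs. The expected running time is $K^{O(\log K)}$, where $K$ bounds the susceptibility, and we prove a matching lower bound. For finite graphs and Cayley graphs, a second algorithm makes the dependence on $K$ polynomial. As applications, we obtain a linear-time perfect sampler for polymer models in the enlarged range, and polynomial-time algorithms for exactly uniform sampling and approximate counting of polyominoes and of lattice animals in all dimensions.
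\end{abstract}

\section{Introduction}

The range in which a sampling algorithm works is often described by a single parameter of the input graph, its maximum degree. Such a description can be sharp for the worst graph of that degree, usually a tree, and far from sharp for the graph at hand. One would prefer an algorithm that is efficient on each graph until the distribution on that graph undergoes its own phase transition.

We give such an algorithm for weighted \emph{graphlets}. A graphlet of $G$ is a finite, nonempty, connected induced subgraph, which we identify with its vertex set. The task is to output a graphlet $S$ containing a given root with probability proportional to $\lam^{|S|}$. Graphlet sampling is used in network analysis (see~\cite{Bressan} and its references), and it is the basic step in Markov chains for polymer models and low-temperature spin systems~\cite{CGG,BCP,Mann}. In $\Z^d$, graphlets are the lattice animals of statistical physics.

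Read-McFarland and \v{S}tefankovi\v{c}~\cite{RS} gave an approximate sampler for graphs of maximum degree $\Delta\ge3$ when $\lam$ is below
\[
\lam_*(\Delta)=\frac{(\Delta-2)^{\Delta-2}}{(\Delta-1)^{\Delta-1}} .
\]
Blanca, Cannon, and Perkins~\cite[Theorem~1.1]{BCP} gave a perfect sampler with constant expected running time in the same range. They propose a percolation cluster and then apply a rejection filter, as does the recent variant of Mann~\cite{Mann}. This method stops at $\lam_*(\Delta)$ even on graphs that are far from trees. For instance, a straight segment with $k$ vertices in $\Z^2$ is the cluster of the root with probability $p^k(1-p)^{2k+2}\le\lam_*(4)^k$, whatever the percolation parameter $p$, and a filter can only lower this probability. Yet $\lam_*(4)=4/27<0.149$, while the distribution on $\Z^2$ has exponential tails up to a critical point that exceeds $0.22$~\cite{BS} and is numerically about $0.246$~\cite{JG}.

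Our results go further in three ways: 1) on every class of bounded degree graphs, we sample in bounded expected time whenever any algorithm can; 2) we determine the worst-case growth of the running time near the threshold, up to the constant in the exponent; and 3) on $\Z^d$, we also sample uniformly from the graphlets of a prescribed size in polynomial time.

The first algorithm glues together two smaller graphlets that are sampled recursively, and it uses a Bernoulli factory to recover the probability lost in each gluing. The second reuses samples: it keeps a pool of small graphlets and assembles larger ones from all pairs in the pool.

\subsection{Sampling rooted graphlets}

Graphs are locally finite and may be infinite. In constant time, an algorithm can query the degree or the $i$-th neighbor of a vertex it has seen, test two such vertices for adjacency, compare their names, and, in a finite graph, request a uniformly random vertex. It can also do real arithmetic and draw uniform random numbers. For bounded degree graphs this is the model of~\cite{BCP}.

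Let $\cS(G,r)$ be the set of graphlets of $G=(V,E)$ that contain $r$, and let
\[
\nu_{G,r,\lam}(S)=\frac{\lam^{|S|}}{Z_{G,r,\lam}},\quad\text{where}\quad Z_{G,r,\lam}=\sum_{S\in\cS(G,r)}\lam^{|S|}.
\]
We use two quantities that do not depend on the root:
\[
z(G,\lam)=\sup_{v\in V}\sum_{S\in\cS(G,v)}\lam^{|S|-1},\qquad
\chi(G,\lam)=\sup_{v\in V}\sum_{S\in\cS(G,v)}|S|\,\lam^{|S|-1}.
\]
The second is the \emph{susceptibility}. Our main result assumes only that it is finite.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a graph $G$, a root $r$, a number $\lam>0$, and a number $K\ge2$ with $\chi(G,\lam)\le K$, outputs a perfect sample from $\nu_{G,r,\lam}$ in expected time $K^{O(\log K)}$. The implied constant is absolute.
\end{theorem}

The \emph{critical point} of a class of graphs $\cG$, which may consist of one infinite graph, is
\[
\lam_c(\cG)=\sup\Big\{\lam:\ \sup_{G\in\cG}z(G,\lam)<\infty\Big\}.
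\]
Its reciprocal is the growth constant $\limsup_k c_k^{1/k}$, where $c_k$ is the largest number of $k$-vertex graphlets through one vertex of a graph in $\cG$.

\begin{corollary}\label{cor:threshold}
Let $\cG$ be any class of graphs of maximum degree at most $\Delta$, and let $\lam>0$. The following are equivalent, where all bounds are uniform over $G\in\cG$ and $r\in V(G)$:
\begin{enumerate}[label=(\roman*)]
\item $\lam<\lam_c(\cG)$;
\item there is a perfect sampler for $\nu_{G,r,\lam}$ with bounded expected running time;
\item $\nu_{G,r,\lam}$ is well defined and the expected size of a sample is bounded.
\end{enumerate}
\end{corollary}

When $\cG$ contains all graphs of maximum degree $\Delta$, we have $\lam_c(\cG)=\lam_*(\Delta)$ by~\cite[Lemma~1.3]{BCP}, and we recover the theorem of Blanca, Cannon, and Perkins. In that range their algorithm remains the simpler one.

It is natural to ask whether the running time in Theorem~\ref{thm:main} can be made polynomial in $K$. As soon as $\lam$ passes $\lam_*(\Delta)$ it cannot, even for approximate sampling on trees.

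\begin{theorem}\label{thm:lower}
Fix $\Delta\ge3$ and $\lam\in(\lam_*(\Delta),1)$. There is $c>0$ such that the following holds for all large $K$. Suppose an algorithm samples from $\nu_{G,r,\lam}$ within total variation distance $1/3$ for every finite rooted tree $G$ of maximum degree at most $\Delta$ with $\chi(G,\lam)\le K$. Then on one of these trees it makes at least $K^{c\log K}$ queries in expectation.
\end{theorem}

Recursive gluing is known for self-avoiding walks under the name of dimerization; see~\cite[Chapter~9]{MS}. We combine it with Huber's linear Bernoulli factory~\cite{Huber16,Huber17} and with a tail bound in the spirit of the tree-graph inequalities of Aizenman and Newman~\cite{AN}. A Bernoulli factory is also used in~\cite{BCP}, to normalize a polymer proposal.

\subsection{Sampling graphlets in finite and periodic graphs}

The trees in Theorem~\ref{thm:lower} are very large and inhomogeneous, and the lower bound needs both features. Call $G$ \emph{$N$-periodic} if a group $\Gamma$ of automorphisms acts freely on $V$ with $N$ orbits. We assume that the algorithm is given a representative of each orbit. We also assume that in constant time it can find the element of $\Gamma$ taking a vertex to its representative, and apply this element or its inverse to any vertex. Every $n$-vertex graph is $n$-periodic, and every Cayley graph is $1$-periodic.

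\begin{theorem}\label{thm:periodic}
For $N$-periodic graphs of maximum degree $\Delta$, the conclusion of Theorem~\ref{thm:main} holds with expected running time $\poly(N,\Delta,K)$.
\end{theorem}

For an arbitrary $n$-vertex graph we have $\chi(G,\lam)\le n\,z(G,\lam)$. Thus perfect sampling takes expected time $\poly(n,z)$ for any given bound $z\ge z(G,\lam)$, with no restriction on the degrees or on $\lam$. By~\cite[Lemma~1.2]{BCP}, this cannot be improved to $\poly(n,\log z)$ unless RP${}={}$NP.

The unrooted sampler of~\cite[Theorem~1.7]{BCP} extends in the same way.

\begin{corollary}\label{cor:unrooted}
If $G$ is finite, then within the time bounds of Theorems~\ref{thm:main} and~\ref{thm:periodic} one can sample perfectly from all graphlets $S$ of $G$ with probability proportional to $\lam^{|S|}$.
\end{corollary}

Building large samples from stored small ones is the method behind the approximate counting algorithms for tree automata~\cite{ACJR} and context-free grammars~\cite{MdC}. As in the latter work, we control correlations through the shared parts of two derivations. To obtain exact samples, we use a conditional resampling step as in~\cite{ADH}, together with an artificial atom and a Bernoulli factory as in Lee, Doucet, and {\L}atuszy\'nski~\cite{LDL}.

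\subsection{Sampling from polymer models}

In a \emph{subset polymer model} on a finite graph $G$, a polymer $\gamma$ is a graphlet whose vertices are colored from a set of $q$ colors, and it has a weight $w_\gamma\ge0$. Two polymers are compatible if they are at distance at least two. The Gibbs distribution $\mu$ gives each set of pairwise compatible polymers a probability proportional to the product of their weights. We write $\gamma^+$ for the set of vertices in or adjacent to $\gamma$.

\begin{theorem}\label{thm:polymer}
Fix $q\ge1$, $\theta\in(0,1)$, a class $\cG$ of finite graphs of maximum degree at most $\Delta$, and $0<\lam<\lam_c(\cG)/q$. Consider a family of subset polymer models on graphs in $\cG$ in which $w_\gamma$ is computable in time $\poly(|\gamma|)$ and satisfies $w_\gamma\le\lam^{|\gamma|}$. If
\begin{equation}\label{eq:mix}
\sum_{\gamma:\,v\in\gamma^+}|\gamma|\,w_\gamma\le\theta\quad\text{for all }v\in V,
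\end{equation}
then there is a perfect sampler for $\mu$ with expected running time $O(|V|)$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Conditions, with $w_\gamma\le\lam^{|\gamma|}$ & Running time & Precision\\
\hline
\cite{CGG} & $\lam\le(e^5q^3\Delta^3)^{-1}$ & $O(n\log n)$ & approximate\\
\cite[Theorem~1.4]{BCP} & $\lam<\lam_*(\Delta)/q$, \eqref{eq:mix}, covering & $O(n\log n)$ & perfect\\
Theorem~\ref{thm:polymer} & $\lam<\lam_c(\cG)/q$, \eqref{eq:mix} & $O(n)$ & perfect\\
\hline
\end{tabular}
\caption{Fast samplers for subset polymer models on $n$-vertex graphs.}\label{table}
\end{table}

Table~\ref{table} compares this with earlier results. The covering assumption of~\cite{BCP} asks that each vertex lie in a polymer of weight bounded away from zero; Mann~\cite{Mann} avoids it for $q=1$ and $\lam\le(e^2\Delta)^{-1}$. Condition~\eqref{eq:mix} is taken from~\cite{BCP}, and we do not claim that it is optimal. In place of coupling from the past we use a recursion of the Anand--Jerrum type~\cite{AJ}. Chen, Chen, Liu, and Zhang~\cite{CCLZ} used such a recursion to sample polymer marginals under a version of the condition of~\cite{CGG}.

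\subsection{Applications to lattice animals}

A \emph{lattice animal} is a graphlet of $\Z^d$ considered up to translation; for $d=2$ it is a (fixed) polyomino. Let $a_k$ be the number of animals with $k$ vertices. The limit $\tau_d=\lim_k a_k^{1/k}=1/\lam_c(\{\Z^d\})$ exists, and $\tau_2$ is Klarner's constant~\cite{Klarner}. As we recall in Section~\ref{sec:animals}, $a_k\le\tau_d^{k-1}$. For $\lam\le(1-\delta)/\tau_d$ this gives $\chi(\Z^d,\lam)\le\sum_k k^2(1-\delta)^{k-1}\le2\delta^{-3}$, so Theorem~\ref{thm:periodic} samples in expected time $\poly(d,1/\delta)$. The same method also handles a prescribed size.

\begin{theorem}\label{thm:animals}
There are randomized algorithms, using only fair random bits, that given $d\ge2$, $k\ge1$, and $\eps\in(0,1)$:
\begin{enumerate}[label=(\alph*)]
\item estimate $a_k$ within relative error $\eps$, with probability at least $3/4$, in time $\poly(d,k,1/\eps)$;
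\item output an exactly uniform animal with $k$ vertices in expected time $\poly(d,k)$;
\item estimate $\tau_d$ within relative error $\eps$, with probability at least $3/4$, in time $\poly(d,1/\eps)$.
\end{enumerate}
\end{theorem}

We know of no earlier algorithm with a proven polynomial running time for any of these tasks, even for $d=2$. Exact enumeration by transfer matrices~\cite{BB} takes exponential time, and the Monte Carlo methods used in practice, such as that of~\cite{HNG}, come without such a guarantee. For self-avoiding walks, Randall and Sinclair~\cite{RaS} obtained polynomial time under a conjecture on the number of walks. Theorem~\ref{thm:animals} is unconditional.

\section{Graphlet sampling: algorithms}

We prove Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:rooted}, and we complete the proof of Theorem~\ref{thm:periodic} in Section~\ref{sec:pool}. The lower bound is deferred to Section~\ref{sec:hard}.

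Let $\rho$ be a nonnegative function with $\sum_x\rho(x)\le1$. A \emph{partial sampler} for $\rho$ outputs each $x$ with probability exactly $\rho(x)$, and otherwise reports failure. Separate calls use independent randomness, so Wald's identity bounds the expected cost of a random number of calls. We use this without further comment.

\subsection{Sampling rooted graphlets}\label{sec:rooted}

Our applications need the following stronger form of Theorems~\ref{thm:main} and~\ref{thm:periodic}, in which the constant of proportionality is known and is the same for all roots.

\begin{theorem}\label{thm:partial}
Let $K\ge2$, suppose $\chi(G,\lam)\le K$, and put $\alpha=1/(96K(6K^2+1))$. For each $r\in V$ there is a partial sampler for $S\mapsto\alpha\lam^{|S|-1}$ on $\cS(G,r)$ with expected running time $K^{O(\log K)}$. If $G$ is $N$-periodic with maximum degree $\Delta$, there is one with expected running time $\poly(N,\Delta,K)$.
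\end{theorem}

The algorithm first chooses the size of the graphlet from a geometric distribution. It makes up for the geometric decay by sampling at a slightly larger value of $\lam$. The first lemma shows that there is room to do so, and the second handles a fixed size. Their proofs follow those of the main results.

\begin{lemma}\label{lem:tail}
If $\chi(G,\lam)\le K$ and $\eps=1/(6K^2)$, then $z(G,(1+\eps)\lam)\le2K$.
\end{lemma}

\begin{lemma}\label{lem:size}
Given $k\ge1$ and $z\ge z(G,\lam)$, there is a partial sampler for the constant function $\lam^{k-1}/(48z)$ on $\{S\in\cS(G,r):|S|=k\}$ with expected running time
\begin{enumerate}[label=(\alph*)]
\item $(2zk)^{O(\log(2k))}$, for every graph $G$;
\item $\poly(N,\Delta,k,z)$, if $G$ is $N$-periodic with maximum degree $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $\eps=1/(6K^2)$. Choose $k\ge1$ with probability $\eps(1+\eps)^{-k}$, and run the sampler of Lemma~\ref{lem:size} with $(1+\eps)\lam$ in place of $\lam$ and with $z=2K$. This value of $z$ is allowed by Lemma~\ref{lem:tail}. A graphlet of size $k$ is output with probability
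\[
\eps(1+\eps)^{-k}\cdot\frac{((1+\eps)\lam)^{k-1}}{96K}=\alpha\lam^{k-1}.
\]
Given $k$, the expected time in case (a) is $\exp(O(\log^2(4Kk)))$, and
\[
\log^2(4Kk)\le2\log^2(24K^3)+2\log^2(1+\eps k).
\]
Since $\Pr[\eps k>t]\le2^{1-t}$, averaging over $k$ gives $K^{O(\log K)}$. In case (b), the same tail bound gives $\poly(N,\Delta,K)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:periodic} and Corollary~\ref{cor:unrooted}]
Repeat the sampler of Theorem~\ref{thm:partial} until it succeeds. The output has distribution $\nu_{G,r,\lam}$. Each attempt succeeds with probability at least $\alpha$, which is the contribution of $S=\{r\}$.

In the unrooted case we follow~\cite{BCP}: each attempt picks $r$ uniformly at random and keeps the output $S$ with probability $1/|S|$. An attempt then returns $S$ with probability $\alpha\lam^{|S|-1}/|V|$, and again it succeeds with probability at least $\alpha$.
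\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Assume (i), and pick $\lam'\in(\lam,\lam_c(\cG))$. The sequence $k(\lam/\lam')^{k-1}$ is bounded, so $\chi(G,\lam)$ is bounded on $\cG$, and Theorem~\ref{thm:main} gives (ii). Writing down $S$ takes time at least $|S|$, so (ii) implies (iii).

Finally, suppose the expected size is always at most $t$. By Markov's inequality, graphlets with at most $2t$ vertices contribute at least half of $Z_{G,r,\lam}$, and their number is bounded in terms of $\Delta$ and $t$. Hence $z(G,\lam)$ is bounded on $\cG$, and so is $\chi(G,\lam)\le t\,z(G,\lam)$. Lemma~\ref{lem:tail} now gives (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
A \emph{marked graphlet} at $v$ is a pair $(S,M)$ with $S\in\cS(G,v)$ and $\emptyset\ne M\subseteq S\setminus\{v\}$. Give it weight $\lam^{|S|-1}\eps^{|M|}$. Let $y_k$ be the supremum over $v$ of the total weight of the marked graphlets at $v$ with $|S|\le k$. By the binomial theorem,
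\[
z(G,(1+\eps)\lam)\le z(G,\lam)+\sup_k y_k .
\]

For each such pair, fix a spanning tree of $S$ rooted at $v$. Let $u$ be the lowest common ancestor of $M$, let $D$ consist of $u$ and its descendants, and let $A=(S\setminus D)\cup\{u\}$. Then $u\in A\in\cS(G,v)$, and the sum of $\lam^{|A|-1}$ over all pairs $(A,u)$ with this property is at most $K$. There are three cases.
\begin{itemize}
\item If $M=\{u\}$, the pair is determined by $(S,u)$. These pairs have total weight at most $\eps K$.
\item If $u\in M$ and $|M|\ge2$, then $u\ne v$, so $(D,M\setminus\{u\})$ is a marked graphlet at $u$ with at most $k-1$ vertices. Together with $(A,u)$ it determines $(S,M)$. The total weight is at most $\eps Ky_{k-1}$.
\item If $u\notin M$, then the subtrees of at least two children of $u$ meet $M$. Hence $(D,M)$ is the union of two marked graphlets at $u$ that share only $u$, each with at most $k-1$ vertices. The total weight is at most $Ky_{k-1}^2$.
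\end{itemize}
Thus $y_k\le K(\eps+\eps y_{k-1}+y_{k-1}^2)$, and $y_1=0$. Since $K\ge1$, induction gives $y_k\le\frac1{6K}\cdot\frac32+\frac1{4K}=\frac1{2K}$ for all $k$. The lemma follows because $z(G,\lam)\le K$.
\end{proof}

The proof of Lemma~\ref{lem:size} uses two known facts. The first is a form of Huber's Bernoulli factory~\cite{Huber16,Huber17}, and the second is standard. We include short proofs at the end of this subsection.

\begin{lemma}\label{lem:amp}
Suppose a partial sampler for $\rho$ has expected running time at most $T\ge1$. Given $C\ge1$ with $C\sum_x\rho(x)\le1/4$, there is a partial sampler for $C\rho$ with expected running time $O(CT)$.
\end{lemma}

\begin{lemma}\label{lem:tree}
A tree with $j\ge2$ edges is the union of two subtrees that share exactly one vertex and each have between $j/3$ and $2j/3$ edges.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:size}(a)]
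For each $j\ge1$ and $v\in V$ we construct a partial sampler $\Split_j(v)$ for
\[
S\mapsto\frac{\lam^{|S|-1}}{4z}\quad\text{on}\quad\{S\in\cS(G,v):|S|\le j+1\}.
\]
This function has total mass at most $1/4$. For $j=1$, output $\{v\}$ with probability $1/(4z)$, and output a uniformly random edge at $v$ with probability $\lam\deg(v)/(4z)$.

Let $j\ge2$ and $i=\lfloor2j/3\rfloor$, so that $1\le i<j$. To each $S\in\cS(G,v)$ with $|S|\le j+1$ we assign one \emph{canonical triple} $(A,u,B)$ with
\[
A\in\cS(G,v),\quad B\in\cS(G,u),\quad A\cap B=\{u\},\quad A\cup B=S,\quad |A|,|B|\le i+1 .
\]
If $|S|\le2$, we take $(S,v,\{v\})$. Otherwise we apply Lemma~\ref{lem:tree} to a spanning tree of $S$. All choices are made using the order of the vertex names, so the triple depends only on $(S,v)$ and is computable in time $\poly(j)$. Consider the following trial, which fails as soon as one of its steps fails.
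\begin{enumerate}
\item Draw $A$ from $\Split_i(v)$.
\item Choose $u\in A$, each vertex with probability $1/j$. This is possible because $|A|\le j$.
\item Draw $B$ from $\Split_i(u)$.
\item Output $S=A\cup B$ if $|S|\le j+1$ and $(A,u,B)$ is its canonical triple.
\end{enumerate}
Each $S$ arises from exactly one triple, and $|S|-1=(|A|-1)+(|B|-1)$. So the trial outputs $S$ with probability $\lam^{|S|-1}/(16z^2j)$. Lemma~\ref{lem:amp} with $C=4zj$ turns the trial into $\Split_j(v)$.

Let $T_j$ be the supremum over $v$ of the expected running time. Then $T_1=O(1)$ and $T_j\le O(zj)\cdot(T_i+\poly(j))$. The recursion has depth $O(\log(2j))$, so $T_j\le(2zj)^{O(\log(2j))}$. To finish, run $\Split_k(r)$, discard an output whose size is not $k$, and keep any other output with probability $1/12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Let $p=\sum_x\rho(x)$. It is enough to simulate a coin with heads probability $Cp$ using $O(C)$ calls in expectation. On heads we then call the sampler until it succeeds, which adds at most $C$ calls in expectation, and on tails we fail.

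For $c\ge1$, we can toss a coin with heads probability $cp/(1+cp)$ as follows. With probability $1/(1+c)$, answer tails. Otherwise call the sampler, answer heads if it succeeds, and start again if it fails. This takes at most $1+c$ rounds in expectation.

Now set $c=C$ and $i=1$, and run stages $s=1,2,\dots$. In stage $s$, toss this coin repeatedly, decreasing $i$ by one on heads and increasing it by one on tails. If $i$ reaches $0$, stop with final answer heads. If $i$ reaches $2^{s+2}$, then with probability $(1+2^{-s-1})^{-i}\le1/4$ multiply $c$ by $1+2^{-s-1}$ and begin the next stage; otherwise stop with final answer tails.

We always have $c\le2C$, so $x=cp\le1/2$ and $i$ has upward drift at least $1/3$. Stage $s$ is reached with probability at most $4^{1-s}$ and then takes $O(2^s)$ tosses in expectation. The expected total number of tosses is therefore $O(1)$. Since
\[
\frac{x}{1+x}\,x^{i-1}+\frac1{1+x}\,x^{i+1}=x^i ,
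\]
the quantity $(cp)^i$, set to $1$ or $0$ at a final answer of heads or tails, is a bounded martingale. (The change of stage preserves its mean by construction.) Hence the final answer is heads with probability $Cp$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Take a vertex $u$ whose removal leaves components with at most $\lfloor(j+1)/2\rfloor\le2j/3$ vertices. Each branch at $u$ then has at most $2j/3$ edges. If some branch has at least $j/3$ edges, let it be the first subtree. Otherwise, collect branches until they first have at least $j/3$ edges in total. The remaining branches form the second subtree.
\end{proof}

\subsection{Sampling graphlets in periodic graphs}\label{sec:pool}

Let $G$ be $N$-periodic with group $\Gamma$. Since the action is free, we can order the neighbors of each vertex in a $\Gamma$-invariant way. We allow general size-dependent weights here because Section~\ref{sec:animals} needs them. Positive numbers $h_1=1,h_2,\dots,h_k$ are \emph{$\kappa$-admissible} if
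\begin{equation}\label{eq:adm}
h_{i+j-1}\le\kappa h_ih_j\qquad\text{and}\qquad h_{i+j}\le\kappa h_ih_j ,
\end{equation}
each whenever its indices lie in $\{1,\dots,k\}$. Fix such numbers, an integer $m\ge\kappa k^2$, and a number $H$ with $\sum_{S\in\cS(G,v),\,|S|\le k}h_{|S|}\le H$ for all $v$.

A \emph{piece} rooted at $v$ is a triple $x=(S,v,\sigma)$, where $S\in\cS(G,v)$ has size $|x|=|S|\le k$ and $\sigma:S\to\{1,\dots,m\}$ is an injective labeling. The labels allow many copies of a small graphlet to be present at once. A graphlet of size $j\le k$ has $(m)_j=m(m-1)\cdots(m-j+1)\ge m^j/2$ labelings.

Suppose $|x|\ge2$. Let $u$ be the first neighbor of $v$ in $S$, and let $B$ be the component of $S\setminus\{v\}$ containing $u$. The \emph{halves} of $x$ are $S\setminus B$ rooted at $v$ and $B$ rooted at $u$, with the inherited labels. Both are connected, and their sizes need not be balanced. The \emph{parts} of $x$ are $x$ itself and, recursively, the parts of its halves. Two parts are disjoint unless one is a part of the other. The group $\Gamma$ acts on pieces and preserves this structure. An orbit contains at most one piece with a given root.

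\medskip\noindent\textbf{The pool.}
Toss one independent coin for each orbit of pieces of size at least two. If the halves have sizes $i$ and $j$, the coin shows heads with probability $h_{i+j}/(mh_ih_j)$, which is at most $1$ by~\eqref{eq:adm}. The \emph{pool} $\cP$ is defined by two rules:
\begin{enumerate}
\item Every piece of size one is in $\cP$.
\item A larger piece is in $\cP$ if and only if both its halves are in $\cP$ and its coin shows heads.
\end{enumerate}
Let $\cP_v$ be the set of pieces in $\cP$ rooted at $v$. The key property is that conditioning on a few pieces, however atypical, increases our bound on the size of the pool by only a constant factor.

\begin{lemma}\label{lem:pool}
\begin{enumerate}[label=(\alph*)]
\item A piece of size $j$ lies in $\cP$ with probability $p_j=h_jm^{1-j}$.
\item For any $s\ge0$, any pieces $x_1,\dots,x_s$, and any vertex $v$,
\[
\E\big[\,|\cP_v|\ \big|\ x_1,\dots,x_s\in\cP\big]\le e^s\,mH .
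\]
\item The sets $\cP_v$ at the $N$ representatives can be generated in expected time $\poly(N,\Delta,m,H)$, either unconditionally or conditioned on $x\in\cP$ for a given piece $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A piece is in $\cP$ exactly when the coins of all its parts of size at least two show heads. Distinct parts have distinct label sets, and hence distinct coins. The heads probability is $p_{i+j}/(p_ip_j)$ and $p_1=1$, so the product telescopes. This proves (a).

For (b), let $F$ be the set of orbits of the parts of $x_1,\dots,x_s$ of size at least two, so $|F|\le sk$. The conditioning sets these coins to heads and leaves the others unchanged. Call a piece \emph{forced} if its orbit is in $F$. Every part of size at least two of a forced piece is forced.

Let $y=(S,v,\sigma)$ be a piece, and let $y_1,\dots,y_t$ be its maximal forced parts, where $t\ge0$. They have disjoint vertex sets $S_1,\dots,S_t$, with roots $v_1,\dots,v_t$. Put
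\[
R=S\setminus\bigcup_{i=1}^t\big(S_i\setminus\{v_i\}\big).
\]
We claim that $R\in\cS(G,v)$. In fact this holds for any family of disjoint parts, by induction on $|y|$. If $|y|=1$ or the family contains $y$, then $R=\{v\}$. Otherwise each member of the family is a part of one of the halves. By induction, what remains of each half is connected and contains the root of that half, and these two roots are adjacent. This proves the claim.

We have $|y|-1=|R|-1+\sum_i(|y_i|-1)$. Applying the first inequality of~\eqref{eq:adm} $t$ times gives
\[
\Pr[y\in\cP\mid x_1,\dots,x_s\in\cP]=\frac{p_{|y|}}{\prod_i p_{|y_i|}}\le\kappa^t\,h_{|R|}\,m^{1-|R|}.
\]
The piece $y$ is determined by four things: the graphlet $R$, the $t$-element subset of $F$ formed by the orbits of the $y_i$, the root $v_i\in R$ assigned to each of these orbits, and the labels of the other $|R|-t$ vertices of $R$. The conditional expectation in (b) is therefore at most
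\[
\sum_R\sum_{t\ge0}\binom{|F|}{t}k^t\,m^{|R|-t}\cdot\kappa^th_{|R|}m^{1-|R|}
\le mH\Big(1+\frac{\kappa k}{m}\Big)^{|F|}\le e^smH .
\]

For (c), build the pool in order of increasing size. For each representative $v$ and each neighbor $u$ of $v$, obtain the known part of $\cP_u$ by translation. Go through the pairs in $\cP_v\times\cP_u$ of the current total size, and test whether they are the halves of a piece. If they are, toss its coin, or declare heads if the piece is forced. Each orbit is met at most once, and each pair costs $\poly(k,\Delta)$. By (b),
\[
\E\big[|\cP_v||\cP_u|\ \big|\ x\in\cP\big]
=\sum_{y\text{ rooted at }v}\Pr[y\in\cP\mid x\in\cP]\ \E\big[|\cP_u|\ \big|\ x,y\in\cP\big]\le e^3m^2H^2 ,
\]
and the same bound holds without conditioning.
\end{proof}

A uniformly random member of the pool is slightly biased, because the size of the pool is random. The next proof removes this bias exactly.

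\begin{proof}[Proof of Lemma~\ref{lem:size}(b)]
The claim is trivial if $r$ is isolated. Otherwise $z\ge1+\lam$, so the weights $h_j=\lam^{j-1}$ are $z$-admissible. Take $m=\lceil z\rceil k^2$, $H=z$, and $M=24mz$. Let $\Omega$ be the finite set of pieces of size $k$ rooted at $r$, and let $Y=|\cP\cap\Omega|$. For $x,y\in\Omega$, define
\[
\pi_0(y)=\E\Big[\frac{\mathbf 1(y\in\cP)}{M+Y}\Big],\qquad
Q(x,y)=\E\Big[\frac{\mathbf 1(y\in\cP)}{M+Y}\ \Big|\ x\in\cP\Big].
\]
To get a partial sampler for $\pi_0$ or $Q(x,\cdot)$, generate the appropriate pool and output each member of $\cP\cap\Omega$ with probability $1/(M+Y)$. By Lemma~\ref{lem:pool}(b), the total mass is at most $emz/M<1/8$. Lemma~\ref{lem:amp} therefore gives partial samplers for $2\pi_0$ and $2Q(x,\cdot)$, with expected running time $\poly(N,\Delta,k,z)$.

For each $y\in\Omega$ we have
\[
M\pi_0(y)+\sum_{x\in\Omega}p_k\,Q(x,y)=\E\Big[\mathbf 1(y\in\cP)\,\frac{M+Y}{M+Y}\Big]=p_k .
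\]
So the constant row vector $\pi\equiv p_k/M$ satisfies $\pi=\pi_0+\pi Q$. Since the row sums of $Q$ are at most $1/8$, it follows that $\pi=\sum_{t\ge0}\pi_0Q^t$. Now run the following procedure, which fails if any draw fails.
\begin{enumerate}
\item Draw $x$ from $2\pi_0$.
\item With probability $1/2$, output $x$. Otherwise replace $x$ by a draw from $2Q(x,\cdot)$ and repeat this step.
\end{enumerate}
It makes at most two draws in expectation, and it is a partial sampler for $\sum_{t\ge0}2^{-t-1}(2\pi_0)(2Q)^t=\pi$. After the labels are erased, each graphlet of size $k$ is output with probability
\[
(m)_k\,\frac{p_k}{M}=\frac{(m)_k}{m^k}\cdot\frac{\lam^{k-1}}{24z}.
\]
We keep the output with probability $m^k/(2(m)_k)\le1$.
\end{proof}

\section{Applications to polymer models}

In this section we prove Theorem~\ref{thm:polymer}. Let $\cC_v$ be the set of polymers containing $v$, and put $w_\emptyset=1$. Constants may depend on the fixed parameters of the theorem. We first sample a single polymer.

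\begin{lemma}\label{lem:single}
There is a constant $\beta>0$ such that, for every $v$, there is a partial sampler for $\gamma\mapsto\beta w_\gamma$ on $\cC_v\cup\{\emptyset\}$ with constant expected running time.
\end{lemma}

\begin{proof}
Since $q\lam<\lam_c(\cG)$, there is a constant $K\ge2$ with $\chi(G,q\lam)\le K$ on $\cG$. Let $\alpha$ be as in Theorem~\ref{thm:partial}, and let $\beta=\alpha/(1+q\lam)$. With probability $q\lam/(1+q\lam)$, run the sampler of that theorem at $v$ with parameter $q\lam$, color the output uniformly at random, and keep the resulting polymer with probability $w_\gamma/\lam^{|\gamma|}$. Otherwise, output $\emptyset$ with probability $\alpha$. A polymer $\gamma\in\cC_v$ is output with probability
\[
\frac{q\lam}{1+q\lam}\cdot\alpha(q\lam)^{|\gamma|-1}\cdot q^{-|\gamma|}\cdot\frac{w_\gamma}{\lam^{|\gamma|}}=\beta w_\gamma .
\]
By Lemma~\ref{lem:tail}, the size of the proposed graphlet has exponential tails, so computing $w_\gamma$ takes constant expected time.
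\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polymer}]
For $U\subseteq V$, let $\mu_U$ and $\Xi(U)$ be the Gibbs distribution and the partition function of the polymers contained in $U$. Under $\mu_U$, a vertex $v\in U$ is uncovered with probability $\Xi(U\setminus\{v\})/\Xi(U)$. It is covered by a given $\gamma\in\cC_v$ with $\gamma\subseteq U$ with probability $w_\gamma\,\Xi(U\setminus\gamma^+)/\Xi(U)$. The following procedure samples from this marginal distribution.

\medskip\noindent\textbf{Procedure $\Reveal(v,U)$.} Repeat the following round until it returns.
\begin{enumerate}
\item Draw $\gamma$ using Lemma~\ref{lem:single}. If $\gamma=\emptyset$, return $\emptyset$. If the draw fails or $\gamma\not\subseteq U$, end the round.
\item Write $\gamma^+\cap U=\{v,u_1,\dots,u_t\}$. For each $i$, call $\Reveal(u_i,U\setminus\{v,u_1,\dots,u_{i-1}\})$.
\item If all these calls return $\emptyset$, return $\gamma$.
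\end{enumerate}

By induction on $|U|$, the recursive calls are correct and have finite expected cost. The probability that they all return $\emptyset$ telescopes to $\Xi(U\setminus\gamma^+)/\Xi(U\setminus\{v\})$. A round therefore returns $\emptyset$ with probability $\beta$, and returns $\gamma$ with probability $\beta w_\gamma\Xi(U\setminus\gamma^+)/\Xi(U\setminus\{v\})$. These numbers are proportional to the required probabilities, and the expected number of rounds is at most $1/\beta$. This completes the induction.

We store $U$ in one array and undo its changes after the recursive calls. Apart from those calls, a round then has constant expected cost. Let $T_v<\infty$ be the maximum over $U$ of the expected cost of $\Reveal(v,U)$. For some constant $C$,
\[
T_v\le C+\sum_{\gamma\in\cC_v}w_\gamma\sum_{u\in\gamma^+}T_u .
\]
Summing over $v$ and using~\eqref{eq:mix}, we get
\[
\sum_vT_v\le C|V|+\sum_uT_u\sum_{\gamma:\,u\in\gamma^+}|\gamma|w_\gamma\le C|V|+\theta\sum_uT_u ,
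\]
so $\sum_vT_v\le C|V|/(1-\theta)$.

To sample from $\mu$, start with $U=V$ and scan the vertices once. If the current vertex $v$ is still in $U$, call $\Reveal(v,U)$. If it returns $\emptyset$, remove $v$ from $U$. If it returns a polymer $\gamma$, add $\gamma$ to the output and remove $\gamma^+$ from $U$. In both cases, the conditional distribution of the remaining polymers is $\mu_U$ for the new set $U$. So the output has distribution $\mu$, and the expected time is $O(|V|)+\sum_vT_v=O(|V|)$.
\end{proof}

\section{Applications to lattice animals}\label{sec:animals}

We now prove Theorem~\ref{thm:animals}. We use the pool with $G=\Z^d$, with $\Gamma$ the group of translations, and with weights $h_j\approx1/a_j$. The only facts needed about animals are the classical inequalities (cf.~\cite{Klarner})
\begin{equation}\label{eq:super}
a_ia_j\le a_{i+j-1},\qquad a_j\le a_{j+1}\le2dj\,a_j .
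\end{equation}
For the first, identify the lexicographically last vertex of one animal with the first vertex of the other. The first $i$ and the last $j$ vertices of the union recover the two animals. The case $i=2$ gives $a_j\le a_{j+1}$, and removing a leaf of a spanning tree gives the last inequality. Fekete's lemma, applied to the sequence $a_{j+1}$, shows that $\tau_d$ exists and that $a_{j+1}\le\tau_d^{\,j}$.

\subsection{Approximate counting}

Let $L$ be the least power of two with $L\ge8dk$, and fix $m=L^5$. For $j\le k$, call $h_1=1,h_2,\dots,h_j$ \emph{calibrated} if each $h_i$ is an integer power of two and $1/L\le h_ia_i\le L$. By~\eqref{eq:super}, calibrated weights are $L^3$-admissible. The origin lies in $ia_i$ graphlets of size $i$, so we may take $H=L^3$. All coin probabilities are powers of two and can be simulated with $\poly(d,k)$ fair bits.

\begin{proof}[Proof of Theorem~\ref{thm:animals}(a)]
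Given calibrated $h_1,\dots,h_j$, build the pool with maximum size $j$, and let $Y$ count the pieces of size $j$ in $\cP_0$. By Lemma~\ref{lem:pool},
\begin{equation}\label{eq:moments}
\E Y=ja_j\,(m)_j\,h_jm^{1-j}\ge\frac{m}{2L},\qquad
\E Y^2\le emL^3\,\E Y\le2eL^4(\E Y)^2 .
\end{equation}
The mean is a known multiple of $a_j$. By Chebyshev's inequality, $O(kL^4/\eps^2)$ independent pools estimate $a_j$ within relative error $\eps$, except with probability $1/(20k)$.

We may assume $\eps\le1/2$. We construct the weights in stages $j=2,\dots,k$, maintaining $h_ia_i\in[1/4,4]$. In stage $j$, provisionally set $h_j=h_{j-1}$. By~\eqref{eq:super}, the weights $h_1,\dots,h_j$ are then calibrated. Compute an estimate $\hat a_j$ as above, and reset $h_j$ to the power of two with $h_j\hat a_j\in(1/2,1]$. If the estimate is accurate, then $h_ja_j\in[1/4,4]$.

When the earlier stages are accurate, Lemma~\ref{lem:pool}(c) bounds the expected time of a stage by a polynomial. We abort if a stage takes more than $20k$ times this bound, or if $\hat a_j=0$. The procedure then always runs in polynomial time. With probability at least $9/10$, it returns calibrated weights $h_1,\dots,h_k$ and an accurate estimate $\hat a_k$.
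\end{proof}

\subsection{Exact uniform sampling}

The estimated weights can be wrong, and an exact sampler must not be biased when they are. We therefore estimate them afresh inside each step of a Markov chain that is symmetric for every choice of weights. We then remove the remaining error by an exhaustive computation that is needed only rarely, following G\"obel, Liu, Manurangsi, and Pappik~\cite{GLMP}.

Let $\Omega$ be the set of pieces of size $k$ rooted at the origin. Each animal corresponds to exactly $k\,(m)_k$ of them, so it suffices to sample uniformly from $\Omega$. Put $J=16L^8\ge2e^2mH$.

\medskip\noindent\textbf{Pool dynamics.} From the state $x\in\Omega$:
\begin{enumerate}
\item Run the procedure from part (a) with $\eps=1/2$ to obtain weights $h$. If it aborts, or if $h$ is not $L^3$-admissible, stay at $x$.
\item Generate $\cP_0$ with weights $h$, conditioned on $x\in\cP$. If more than $J$ pieces appear, stop and stay at $x$.
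\item Move to each member of $\cP_0\cap\Omega$ with probability $1/J$, and otherwise stay at $x$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:animals}(b)]
Let $P$ be the transition matrix. For fixed admissible $h$, the probability that Step~3 selects $y$ is
\begin{equation}\label{eq:sym}
\frac{\Pr[\,x,y\in\cP\text{ and }|\cP_0|\le J\,]}{J\,p_k},
\end{equation}
which is symmetric in $x$ and $y$. Step~1 does not depend on $x$, so $P$ is symmetric.

Suppose $h$ is calibrated. Membership in the pool requires a fixed set of coins to show heads, so $\Pr[x,y\in\cP]\ge p_k^2$. Lemma~\ref{lem:pool}(b) and Markov's inequality give $\Pr[\,|\cP_0|\le J\mid x,y\in\cP]\ge1/2$. Also $p_k|\Omega|\ge1$ by~\eqref{eq:moments}. Hence~\eqref{eq:sym} is at least $1/(2J|\Omega|)$. Averaging over Step~1, we obtain
\[
P(x,y)\ge\frac1{4J|\Omega|}\quad\text{for all }x,y\in\Omega .
\]
Since $P$ is doubly stochastic, this implies $P^t(x,y)\le1/|\Omega|+e^{-t/(4J)}$.

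Because of the cutoffs in Steps~1 and~2, there is an integer $R=\poly(d,k)$ that bounds the encoding length of a state, the worst-case time of a step, and the number of random bits a step uses. Let $x_0$ be a labeled straight segment, and put $\eta=4^{-R}$ and $t=12JR$. Then $P^t(x_0,y)\le(1+\eta)/|\Omega|$, so
\[
\zeta(y)=\frac1\eta\Big(\frac1{|\Omega|}-(1-\eta)P^t(x_0,y)\Big)
\]
is a probability distribution on $\Omega$. With probability $1-\eta$, run the chain for $t$ steps from $x_0$ and output the result. With probability $\eta$, compute $\zeta$ and sample from it. The output is exactly uniform.

In the second case, we list $\Omega$, find $P$ by trying every string of $R$ random bits from every state, and carry out $t$ vector--matrix products in exact rational arithmetic. This and the sampling from $\zeta$ take expected time $4^R\poly(R,t)$, which contributes only $\poly(d,k)$ to the overall expectation.
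\end{proof}

\subsection{The growth constant}

It remains to bound the rate at which $a_k^{1/k}$ approaches $\tau_d$. Bounds of this kind are known; see Bui~\cite{Bui} for polyominoes. We give a short version that is uniform in $d$.

\begin{proof}[Proof of Theorem~\ref{thm:animals}(c)]
Let $b_j=a_{j+1}$ and $g_j=(9j)^3b_j$. For $j\ge2$, applying Lemma~\ref{lem:tree} to a spanning tree gives
\[
b_j\le\sum_{j/3\le i\le2j/3}(i+1)(j-i+1)\,b_ib_{j-i}\le j^3\max_{j/3\le i\le2j/3}b_ib_{j-i}.
\]
Thus $g_j\le g_ig_{j-i}$ for some $i\in[j/3,2j/3]$. Fix $k\ge1$. By induction on $j$, we get $g_j^{1/j}\le\max_{k\le i\le3k}g_i^{1/i}$ for all $j\ge k$. Letting $j\to\infty$ and recalling that $b_i\le\tau_d^{\,i}$, we obtain
\[
\max_{k\le i\le3k}b_i^{1/i}\le\tau_d\le(27k)^{3/k}\max_{k\le i\le3k}b_i^{1/i}.
\]
Choose $k=O(\eps^{-1}\log(2/\eps))$ with $(27k)^{3/k}\le1+\eps/3$. Estimate $b_k,\dots,b_{3k}$ within relative error $\eps/3$ by part (a), taking medians of $O(\log k)$ runs, and output the estimated maximum.
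\end{proof}

\section{Graphlet sampling: hardness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:lower}. We hide $2^\ell$ heavy subtrees below the leaves of a tree with $2^{\ell^2}$ leaves. The weight of a heavy subtree decays along the path toward the root, but the weights multiply where two such paths meet. This lets the hidden subtrees dominate the distribution at the root while all partition functions stay below $2^{O(\ell)}$. Constants in this section depend only on $\Delta$ and $\lam$.

For a finite rooted tree $T$, let $X_T(v)$ and $X'_T(v)$ be the sums of $\lam^{|S|}$ and of $|S|\lam^{|S|}$, respectively, over the graphlets $S$ whose highest vertex is $v$. Then
\begin{equation}\label{eq:rec}
X_T(v)=\lam\prod_{u\text{ child of }v}\big(1+X_T(u)\big).
\end{equation}
The highest vertex of a graphlet containing $v$ is $v$ or one of its ancestors, so
\begin{equation}\label{eq:chi}
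\chi(T,\lam)\le\lam^{-1}\,(\mathrm{depth}(T)+1)\,\max_vX'_T(v).
\end{equation}

Let $T_0$ be the following tree with root $r$ and depth $s\ell^2$. A vertex of depth less than $s\ell^2$ has two children if its depth is divisible by $s$, and one child otherwise. There are $2^{\ell^2}$ leaves.

\begin{lemma}\label{lem:base}
There are constants $s$ and $C\ge1$ such that $X_{T_0}(v)\le X'_{T_0}(v)\le C$ for all $\ell$ and $v$.
\end{lemma}

\begin{proof}
Fix $\lam_1\in(\lam,1)$, let $b=\lam_1/(1-\lam_1)$, and choose $s$ with $\lam_1^{s-1}(2+b)^2\le1$. Consider~\eqref{eq:rec} with $\lam_1$ in place of $\lam$. Suppose the values at some depth divisible by $s$ are at most $(2+b)^2$, as they are at the leaves. The values $j<s$ levels higher are at most $b+\lam_1^j(2+b)^2$, which is at most $b+1$ for $j=s-1$. So the values $s$ levels higher are again at most $(2+b)^2$. Thus all values are bounded, and the lemma follows because $j(\lam/\lam_1)^j$ is bounded in $j$.
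\end{proof}

Put $D=s\ell$ and $W=\lam^{-2D}$, and take $\ell$ large enough that $W\ge12C$. A \emph{skeleton} is a subtree of $T_0$ grown from $r$ down to the leaves by the following rule: keep both children of a vertex whose depth is divisible by $D$, and exactly one child of any other vertex. A skeleton contains $2^\ell$ leaves of $T_0$.

\begin{lemma}\label{lem:plant}
For every skeleton, one can attach $2^{O(\ell)}$ new vertices below its leaves to obtain a tree $T\supseteq T_0$ of maximum degree at most $\Delta$ with $X_T(r)\ge W$ and $\chi(T,\lam)\le2^{O(\ell)}$.
\end{lemma}

\begin{proof}
Let $\xi=\lam/\lam_*(\Delta)>1$. The maximum of $x/(1+x)^{\Delta-1}$ over $x\ge0$ is $\lam_*(\Delta)$, so
\begin{equation}\label{eq:grow}
\lam(1+x)^{\Delta-1}\ge\xi x\quad\text{for all }x\ge0 .
\end{equation}
Choose $h=O(\ell)$ with $\lam\xi^h\ge W$. Make each leaf of the skeleton the root of a complete $(\Delta-1)$-ary tree of depth $h$. The skeleton and the new vertices form the \emph{core}, which has $2^{O(\ell)}$ vertices.

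We now prune. Visit the core vertices in order of decreasing depth. At a vertex $v$, as long as $X(v)>2W$ in the current tree, delete a new vertex that is a leaf strictly below $v$. Such a leaf exists, since otherwise $X(v)\le C$. A deletion increases no value of $X$, and it divides $X(v)$ by at most $1+\lam<2$. Let $T$ be the final tree. Then $X_T\le2W$ everywhere.

Let $\hat X(v)$ be the value of $X(v)$ just after the visit to $v$. When this visit begins, the subtree of each child in the core is as its own visit left it. Hence
\[
\hat X(v)\ge\min\Big\{W,\ \lam\prod_{u\text{ core child of }v}\big(1+\hat X(u)\big)\Big\},
\]
where the product is over the children present when the visit begins. By~\eqref{eq:grow}, a vertex at height $i$ in an attached tree has $\hat X\ge\min\{W,\lam\xi^i\}$. In particular, $\hat X\ge W$ at the leaves of the skeleton. Suppose $\hat X\ge W$ at all skeleton vertices of depth $(i+1)D$. Then $\hat X\ge\lam^{D-1}W$ at those of depth $iD+1$. At those of depth $iD$, which have two skeleton children, we get $\hat X\ge\min\{W,\lam^{2D-1}W^2\}=W$. The root is visited last, so $X_T(r)\ge W$.

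It remains to bound $X'_T$. Let $U$ be what is left of the core. For $v\notin U$, Lemma~\ref{lem:base} gives $X'_T(v)\le C$. For $v\in U$, draw a graphlet $S$ with highest vertex $v$ with probability proportional to $\lam^{|S|}$, and condition on $S\cap U$. Each vertex of $S\cap U$ has at most one child $u\notin U$, and the part of $S$ in the subtree of $u$ has expected size $X'_T(u)/(1+X_T(u))\le C$. Therefore
\[
X'_T(v)\le(1+C)\,|U|\,X_T(v)\le2^{O(\ell)} .
\]
The bound on $\chi$ now follows from~\eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:chi} and the two lemmas, we can choose $\ell=\Theta(\log K)$ so that $T_0$ and all the trees $T$ of Lemma~\ref{lem:plant} have susceptibility at most $K$. Choose the skeleton at random, making each choice of a child uniformly and independently. Each leaf of $T_0$ then belongs to it with probability $2^{\ell-\ell^2}$.

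A sample from $\nu_{T,r,\lam}$ lies inside $T_0$ with probability $X_{T_0}(r)/X_T(r)\le1/12$. The output of the algorithm therefore lies inside $T_0$ with probability at most $5/12$ on input $T$, and with probability at least $2/3$ on input $T_0$. Under any coupling, the two runs differ with probability at least $1/4$.

Give the vertices of $T_0$ the same names and neighbor orders in both inputs, and use the same internal randomness. While the runs agree, a degree, neighbor, or adjacency query can receive different answers only at a leaf of the skeleton. The run on $T_0$ is independent of the skeleton, so each of its queries is of this kind with probability at most $2^{\ell-\ell^2}$. A request for a uniformly random vertex can be coupled to give the same answer except with probability $|V(T)\setminus V(T_0)|/|V(T)|\le2^{O(\ell)-\ell^2}$.

Let $t$ be the expected number of queries on input $T_0$. A union bound gives $1/4\le t\,2^{O(\ell)-\ell^2}$. Hence $t\ge2^{\ell^2-O(\ell)}\ge K^{c\log K}$ for a suitable $c>0$ and all large $K$.
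\end{proof}

\end{document}
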